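\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
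\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bfS{\mathbf S}
\def\m{\mathfrak m}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\p{\phi}
\def\e{\varepsilon}

\title{The stable derived category without compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause constructed a recollement for the homotopy category of
injectives of a locally noetherian Grothendieck category, assuming that
the derived category is compactly generated. We replace this assumption
by a necessary and sufficient one, and we compute the compact objects of
the stable derived category in this generality. In addition, we obtain
the recollement for every Grothendieck category of countable type whose
derived category is left complete. Locally finite examples show that
countability cannot be omitted, and that the recollement may exist even
though the derived category has no non-zero compact object.
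\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a Grothendieck category. We write $\bfK(\Inj\A)$ for the
homotopy category of complexes of injective objects. The acyclic
complexes form a full subcategory $\bfS(\A)$, known as the \emph{stable
derived category}. The canonical functors
\begin{equation}\label{eq:seq}
\bfS(\A)\xto{\ I\ }\bfK(\Inj\A)\xto{\ Q\ }\bfD(\A)
\end{equation}
always have right adjoints $I_\rho$ and $Q_\rho$. We say that $\A$
\emph{admits the recollement} if they have left adjoints $I_\lambda$ and
$Q_\lambda$ as well.

Krause proved that this happens when $\A$ is locally noetherian and
$\bfD(\A)$ is compactly generated. He deduced that $\bfS(\A)$ is then
compactly generated, and that its category $\bfS^c(\A)$ of compact
objects is $\bfD^b(\noeth\A)/\bfD^c(\A)$ up to direct factors
\cite[Corollaries~4.3 and 5.4]{K1}. His main theorem on a separated
noetherian scheme $\mathbb X$ is the case $\A=\Qcoh\mathbb X$. The
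recollement forces products of acyclic complexes of injectives to be
acyclic, and Krause asked how generally this is true \cite[\S4]{K1}.
Neeman found a locally noetherian category where it is false, and asked
for the proper generality of the recollement \cite{N4}.

We settle this for all locally coherent Grothendieck categories. Let
$\fp\A$ denote the abelian category of finitely presented objects; it
equals $\noeth\A$ in the locally noetherian case. Two notions are
needed. A map $\p\colon B\to A$ in $\fp\A$ is called
\emph{Ext-nilpotent} if for every sequence of classes
$\xi_n\in\Ext^1(A_{n-1},A_n)$ in $\fp\A$ with $A_0=A$, the Yoneda product
$$\xi_n\cdots\xi_1\p\in\Ext^n(B,A_n)$$
vanishes for some $n$. Next, a sequence
$Y_\bullet=(Y_0\to Y_1\to\cdots)$ in $\bfD^b(\fp\A)$ is a \emph{null
sequence} if for each $m$ almost all $Y_n$ have their cohomology in
degrees $\leqslant -m$. We view null sequences as ind-objects, so that
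$$\Hom(Y_\bullet,W_\bullet)=\lim_m\colim_n\Hom(Y_m,W_n).$$
A null sequence $Y_\bullet$ is \emph{universal} if this group maps
bijectively to $\colim_n\Hom(Y_0,W_n)$ for every null sequence
$W_\bullet$.

\begin{thm}\label{th:main}
Let $\A$ be a locally coherent Grothendieck category.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item The category $\A$ admits the recollement.
\item Every product of acyclic complexes of injective objects is acyclic.
\item Every object of $\fp\A$ is the target of an Ext-nilpotent
epimorphism.
\item Every object of $\bfD^b(\fp\A)$ is the initial term of a universal
null sequence.
\end{enumerate}
\item Suppose these conditions hold and put $S=I_\lambda\circ Q_\rho$.
Then $\bfS(\A)$ is compactly generated, and $\bfS^c(\A)$ is equivalent,
up to direct factors, to the category of universal null sequences. For
$X,Y$ in $\bfD^b(\fp\A)$ and a universal null sequence $Y_\bullet$
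starting at $Y$, we have
$$\Hom_{\bfS(\A)}(SX,SY)\cong\colim_n\Hom_{\bfD(\A)}(X,Y_n).$$
\item Under the same conditions, $S$ induces a functor
$$\bfD^b(\fp\A)/\bfD^c(\A)\lto\bfS^c(\A).$$
It is an equivalence up to direct factors if and only if $\bfD(\A)$ is
compactly generated.
\end{enumerate}
\end{thm}

If $\fp\A$ has enough projectives, then
$B\to\Si\Omega B\to\Si^2\Omega^2B\to\cdots$ is a universal null sequence
for each $B$ in $\fp\A$. The formula in (2) then becomes the familiar
expression $\colim_n\Ext^n(A,\Omega^nB)$ for stable cohomology; compare
\cite{Bu,Mi}.

The second result involves neither coherence nor compact objects.
Following \cite{N3}, we call $\bfD(\A)$ \emph{left complete} if the
canonical map $X\to\holim_n\tau^{>-n}X$ is invertible for every complex
$X$. We say that $\A$ is \emph{of countable type} if it is the quotient
of $\Mod\C$ by a localizing subcategory, where $\C$ is a preadditive
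category with countably many objects, which either has countable Hom
groups or is linear over a field with Hom spaces of countable dimension.
Examples are abelian sheaves on a second countable space or on a
countable site. By the Gabriel--Popescu theorem, further examples are
comodules over a coalgebra of countable dimension, and smooth
representations of a second countable locally profinite group over a
field.

\begin{thm}\label{th:left}
Let $\A$ be a Grothendieck category of countable type. If $\bfD(\A)$ is
left complete, then $\A$ admits the recollement.
\end{thm}

One may ask whether the hypothesis of Krause's theorem is necessary,
whether Theorem~\ref{th:left} has a converse, and whether it holds
without countability. All three answers are negative, already for
categories that are generated by objects of finite length.

\begin{thm}\label{th:examples}
For every field $k$, there are $k$-linear locally finite Grothendieck
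categories $\A_1,\A_2,\A_3$ with the following properties.
\begin{enumerate}
\item The category $\A_1$ admits the recollement, and $\bfS(\A_1)$ is
equivalent to $\Mod k$. However, $\bfD(\A_1)$ has no non-zero compact
object, and $\A_1$ has no non-zero object of finite projective dimension.
\item The category $\A_2$ is of countable type and admits the
recollement. Its derived category is compactly generated but not left
complete.
\item The category $\A_3$ has $\aleph_1$ simple objects and $\bfD(\A_3)$
is left complete, but $\A_3$ does not admit the recollement.
\end{enumerate}
\end{thm}

For $\A_1$ one can take the locally nilpotent left modules over
$k\langle a,b\rangle/(a^2,ab)$.

Let us compare this with earlier extensions of Krause's theorem.
\v S\v tov\'\i\v cek showed that $\bfK(\Inj\A)$ is compactly generated
for every locally coherent $\A$, and he obtained the recollement when
there are finitely presented generators of finite projective dimension
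\cite{St}. Hrbek and Pavon weakened this assumption to the compact
generation of $\bfD(\A)$ \cite{HP}. Without coherence, the recollement is
due to Becker for module categories \cite{Be}, to Gillespie for
categories having generators of finite projective dimension \cite{Gi},
and to Estrada and Gillespie for quasi-compact semi-separated schemes
\cite{EG1}. Each of these results needs either compact generators of
$\bfD(\A)$, or generators $U$ of $\A$ such that $\Hom_\A(U,Z)$ is acyclic
for all $Z$ in $\bfS(\A)$. In the parallel problem for totally acyclic
complexes, generators of the second kind are even necessary; see
\cite{EG2} and \cite[Proposition~3.24]{HLZ}. We shall see that $\A_1$ has
no non-zero object of either kind.

Our approach is to impose conditions on maps rather than on objects. This
idea has precedents in Roos' description of the axioms AB4*-$n$ by means
of epimorphisms that annihilate $\Ext^{n+1}$ \cite{Ro}, and in Krause's
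description of smashing localizations by ideals of maps \cite{K2}.
Ext-nilpotence is modelled on Bass' T-nilpotence. Sequences in a
triangulated category are used as ind-objects in \cite{K4}.

The paper is organized as follows. Section~\ref{se:acyclic} contains a
criterion for the recollement that is valid in every Grothendieck
category, and Theorem~\ref{th:left} is deduced from it in
Section~\ref{se:left}. The proof of Theorem~\ref{th:main} occupies
Sections~\ref{se:nil} and \ref{se:compact}. The category $\A_1$ is
studied in Section~\ref{se:ring}, and the other two examples are
constructed in Section~\ref{se:poset}.

\section{Acyclic complexes of injectives}\label{se:acyclic}

In this section, $\A$ is an arbitrary Grothendieck category. Objects of
$\A$ are regarded as complexes concentrated in degree zero. We say that a
map $\p$ \emph{annihilates} a map or an extension class $u$ if $u\p=0$.

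We use two known facts. First, every complex has a quasi-isomorphism
into a K-injective complex with injective components \cite{Se}. Hence
(\ref{eq:seq}) is a localization sequence, and $I$ has a left adjoint if
and only if $Q$ has one \cite[Lemma~3.2]{K1}. A product in $\bfD(\A)$ is
computed as the degreewise product of such resolutions. Second, the
inclusion $\bfK(\Inj\A)\to\bfK(\A)$ has a left adjoint $J_\lambda$; see
\cite{K3,N4}. The unit $X\to J_\lambda X$ is a quasi-isomorphism, because
$\Hom_{\bfK(\A)}(X,\Si^nE)\cong\Hom_\A(H^{-n}X,E)$ for injective $E$.

Let $n\geqslant1$, and let $Y$ be a complex of injectives with $H^pY=0$
for $p>-n$. Then $Y^{-n}\to Y^{-n+1}\to\cdots$ is an injective resolution
of $Z^{-n}Y$. This yields an isomorphism
\begin{equation}\label{eq:ext}
\Hom_{\bfK(\A)}(A,Y)\cong\Ext^n_\A(A,Z^{-n}Y)
\end{equation}
which is natural in $A\in\A$.

\begin{lem}\label{le:cover}
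Let $Y$ be a complex in $\A$. If $H^0Y=0$, then every map $A\to Y$ in
$\bfK(\A)$ with $A\in\A$ is annihilated by some epimorphism $B\to A$.
Conversely, if this holds for all $A$ in a generating class, then
$H^0Y=0$.
\end{lem}
\begin{proof}
A chain map $A\to Y$ is a map $A\to Z^0Y$, and it is null homotopic
precisely when it factors through $Y^{-1}\to Z^0Y$. If the latter is an
epimorphism, take its pull-back along $A\to Z^0Y$. Conversely, the
condition implies that every map from a generator to $Z^0Y$ has its image
in the boundaries.
\end{proof}

\begin{defn}
A map $\p\colon B\to A$ in $\A$ is \emph{stably zero} if it annihilates
all maps $A\to Z$ in $\bfK(\A)$ with $Z\in\bfS(\A)$.
\end{defn}

The stably zero maps form an ideal. A map starting in a coproduct is
stably zero if all its components are.

\begin{prop}\label{pr:general}
For a Grothendieck category $\A$, the following are equivalent.
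\begin{enumerate}
\item The category $\A$ admits the recollement.
\item Every product of acyclic complexes of injective objects is acyclic.
\item Every object of $\A$ is the target of a stably zero epimorphism.
\end{enumerate}
In \textup{(3)}, it suffices to consider the objects from a generating
class.
\end{prop}
\begin{proof}
The last assertion follows from the preceding remarks.

(1) $\Rightarrow$ (2): The functor $Q$ is a right adjoint, so its kernel
is closed under products.

(2) $\Rightarrow$ (3): Fix an object $A$ and a generator $G$. For each map
$\psi\colon G\to A$ which is not stably zero, choose
$u_\psi\colon A\to Z_\psi$ with $Z_\psi\in\bfS(\A)$ and
$u_\psi\psi\neq0$. Lemma~\ref{le:cover}, applied to $\prod_\psi Z_\psi$,
provides an epimorphism $\p\colon B\to A$ that annihilates every
$u_\psi$. We may assume that $B$ is a coproduct of copies of $G$. Each
component of $\p$ annihilates every $u_\psi$ and must therefore be stably
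zero. Thus $\p$ is stably zero.

(3) $\Rightarrow$ (1): Call a map $X\to Z$ with $Z\in\bfS(\A)$ an
\emph{approximation} if every map from $X$ to an object of $\bfS(\A)$
factors through it. We first construct an approximation of an arbitrary
complex $X$. Choose stably zero epimorphisms $B_n\to Z^nX$, and let $X'$
be the mapping cone of $\coprod_n\Si^{-n}B_n\to X$. The inclusion
$X\to X'$ is zero in cohomology, and every chain map from $X$ to an
object of $\bfS(\A)$ extends to $X'$. Iterate this, and let $X^\infty$ be
the union of $X\subseteq X'\subseteq X''\subseteq\cdots$. Then $X^\infty$
is acyclic, and $X\to X^\infty\to J_\lambda X^\infty$ is an
approximation.

We pass from approximations to an adjoint by the argument of
\cite[Proposition~1.4]{N2}. Let $f\colon X\to Z$ be an approximation with
$X$ in $\bfK(\Inj\A)$. Complete it to an exact triangle
$X\xto{f}Z\xto{g}C\to\Si X$, choose an approximation $h\colon C\to Z'$,
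and form an exact triangle
$$Z''\xto{\ p\ }Z\xto{\ hg\ }Z'\lto\Si Z''.$$
Then $f$ factors through $p$, and $Z''$ is acyclic. So we find
$q\colon Z\to Z''$ such that $e=pq$ satisfies $ef=f$. If $v\colon Z\to W$
is a map in $\bfS(\A)$ with $vf=0$, then $v$ factors through $hg$, and
hence $ve=0$. Taking $v=\id-e$ shows that $e$ is idempotent. It splits
since $\bfK(\Inj\A)$ has countable products \cite{BN}. Let $Z_0$ be its
image. By what we have shown, the induced map $X\to Z_0$ gives a
bijection $\Hom(Z_0,W)\to\Hom(X,W)$ for all $W$ in $\bfS(\A)$. Thus $I$
has a left adjoint.
\end{proof}

\section{Left completeness}\label{se:left}

We keep an arbitrary Grothendieck category $\A$. Our first task is to
express left completeness in terms of extension classes. The use of the
product $\prod_n\Si^nM_n$ as a test object is taken from \cite{N3}.

\begin{lem}\label{le:left}
Let $\G$ be a generating class of $\A$. The following are equivalent.
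\begin{enumerate}
\item The category $\bfD(\A)$ is left complete.
\item For $A$ in $\G$ and any sequence of classes
$u_n\in\Ext^n_\A(A,M_n)$, $n\geqslant1$, there is an epimorphism $B\to A$
that annihilates all $u_n$.
\item The canonical map $\coprod_{n\geqslant1}Y_n\to\prod_{n\geqslant1}Y_n$
in $\bfD(\A)$ is invertible whenever $Y_n\in\bfD^{\leqslant-n}(\A)$ for
all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Rightarrow$ (2): The truncations of
$X=\coprod_{n\geqslant1}\Si^nM_n$ are the finite partial products, so
their homotopy limit is $\prod_{n\geqslant1}\Si^nM_n$. Hence
$H^0(\prod_{n\geqslant1}\Si^niM_n)\cong H^0X=0$, where $iM_n$ is an
injective resolution of $M_n$. Now apply Lemma~\ref{le:cover}.

(2) $\Rightarrow$ (3): Represent each $Y_n$ by a K-injective complex of
injectives. Then (\ref{eq:ext}) and Lemma~\ref{le:cover} show that
$H^0(\prod_{n\geqslant1}Y_n)=0$. The same argument applies to the
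sequence $(\Si^pY_{N+n})_{n\geqslant1}$ when $N\geqslant|p|$, and gives
$H^p(\prod_{n>N}Y_n)=0$. Also $H^p(\coprod_{n>N}Y_n)=0$, so the canonical
map induces an isomorphism on $H^p$.

(3) $\Rightarrow$ (1): We have to show that
$\holim_n\tau^{\leqslant-n}X=0$, that is, the endomorphism
$\id-\mathrm{shift}$ of $\prod_{n\geqslant1}\tau^{\leqslant-n}X$ is
invertible. By (3), applying $H^p$ to this product yields the finite sum
of the objects $H^p(\tau^{\leqslant-n}X)$. The shift is nilpotent on this
sum.
\end{proof}

Let us say that a map $\p$ in $\A$ has \emph{finite projective dimension}
if $\Ext^n_\A(\p,-)=0$ for some $n\geqslant1$. By dimension shift, the
same holds then for all larger $n$. Such a map is stably zero, by
(\ref{eq:ext}). We consider the following condition on $\A$.
\begin{itemize}
\item[(F)] Every object $A$ is the sum of the images of the maps $B\to A$
of finite projective dimension.
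\end{itemize}
It suffices to check this for generators. It is well known that local
bounds of this kind make Postnikov towers converge; compare \cite{Sp}.
The point of the next result is the converse. It contains
Theorem~\ref{th:left}.

\begin{thm}\label{th:F}
Let $\A$ be a Grothendieck category.
\begin{enumerate}
\item If $\A$ satisfies \textup{(F)}, then $\A$ admits the recollement
and $\bfD(\A)$ is left complete.
\item If $\A$ is of countable type and $\bfD(\A)$ is left complete, then
$\A$ satisfies \textup{(F)}.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Given $A$, choose an epimorphism $\coprod_iB_i\to A$ whose components
have finite projective dimension. It is stably zero, so
Proposition~\ref{pr:general} yields the recollement. Now let
$u_n\in\Ext^n_\A(A,M_n)$ for $n\geqslant1$. Each map $B_i\to A$
annihilates almost all $u_n$, and after composing it with a suitable
epimorphism $B'_i\to B_i$ it annihilates all of them. The same is then
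true for $\coprod_iB_i'\to A$, and Lemma~\ref{le:left} applies.

(2) Let $q\colon\Mod\C\to\A$ be the quotient functor, with $\C$ as in the
definition of countable type. It is exact and has a fully faithful right
adjoint $s$. Write $\bar c=q\,\C(-,c)$ for an object $c$ of $\C$, and
similarly $\bar f$ for a map $f$. The objects $\bar c$ generate $\A$. Fix
one of them.

Choose objects $c_n$ and subsets $V_n\subseteq\C(c_n,c)$, $n\geqslant1$,
such that every map in $\C$ with target $c$ belongs to some $V_n$. Here,
$V_n$ is taken to be finite if $\C$ is countable, and a finite dimensional
subspace in the linear case. For $u\in\Ext^n_\A(\bar c,M)$ put
$$V_n(u)=\{f\in V_n\mid u\bar f=0\}.$$
In the linear case this is a subspace. For fixed $n$, the collection of
these sets is closed under finite intersections, as one sees by taking
direct sums of the objects $M$. So it has a least member $V_n(u_n)$. Thus
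$$f\in V_n\ \text{ and }\ u_n\bar f=0\quad\Longrightarrow\quad
\Ext^n_\A(\bar f,-)=0.$$

Lemma~\ref{le:left} provides an epimorphism $\p\colon B\to\bar c$ that
annihilates all $u_n$. It follows that every map of the form $\bar f$
which factors through $\p$ has finite projective dimension. To see that
there are enough such maps, let $R\to\C(-,c)$ be the pull-back of $s\p$
along the unit $\C(-,c)\to s\bar c$. The functor $q$ takes this map to
$\p$, up to isomorphism, and $R$ is a quotient of a coproduct of
representable functors. Hence $\bar c$ is the sum of the images of the
maps $\bar f$ which factor through $\p$.
\end{proof}

\section{A nilpotence criterion}\label{se:nil}

In this section and the next, $\A$ is a locally coherent Grothendieck
category. We abbreviate $\K=\bfK(\Inj\A)$ and $\D=\bfD^b(\fp\A)$. The
category $\K$ is compactly generated, and taking injective resolutions
identifies $\D$ with its subcategory of compact objects. This is
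\cite[Proposition~2.3]{K1} in the locally noetherian case and
\cite[Corollary~6.13]{St} in general. We make this identification
throughout. In particular, extension groups between finitely presented
objects are the same in $\fp\A$ and in $\A$. For $A\in\fp\A$ and
$Z\in\K$ we have $\Hom_\K(A,Z)\cong\Hom_{\bfK(\A)}(A,Z)$, because a
bounded below acyclic complex has no non-zero maps to $Z$ in $\bfK(\A)$.

An epimorphism $B\to A$ with $A$ finitely presented can be composed with
some map $B'\to B$ to give an epimorphism in $\fp\A$. Thus all
epimorphisms onto finitely presented objects which occurred so far may be
chosen in $\fp\A$.

For a sequence $W_0\to W_1\to\cdots$ in $\K$, let $W=\hocolim_nW_n$ be its
homotopy colimit \cite{BN}. Every compatible family of maps $W_n\to Z$
extends to $W$, and
\begin{equation}\label{eq:hocolim}
\Hom_\K(X,W)\cong\colim_n\Hom_\K(X,W_n)\quad\text{for}\quad X\in\D.
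\end{equation}
The functor $Q$ has a right adjoint and so preserves coproducts. Hence
$H^pW\cong\colim_nH^pW_n$. In particular, \emph{the homotopy colimit of a
null sequence belongs to $\bfS(\A)$}.

\begin{lem}\label{le:factor}
Let $u\colon X\to Z$ be a map with $X\in\D$ and $Z\in\bfS(\A)$.
\begin{enumerate}
\item If $X\in\fp\A$, then $u$ factors through $\Si A$ for some
$A\in\fp\A$.
\item For every $m$, the map $u$ factors through an object of
$\D^{\leqslant-m}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{le:cover}, some epimorphism $B\to X$ in $\fp\A$
annihilates $u$. Let $A$ be its kernel.

(2) By shifting and induction, it is enough to treat the case
$X\in\D^{\leqslant0}$ and $m=1$. Represent $X$ by a bounded complex in
$\fp\A$ that vanishes in positive degrees. Choose an epimorphism
$B\to X^0$ in $\fp\A$ that annihilates $X^0\to X\to Z$. Then $u$ factors
through the cone of $B\to X$, which lies in $\D^{\leqslant-1}$.
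\end{proof}

\begin{prop}\label{pr:nil}
A map $\p\colon B\to A$ in $\fp\A$ is Ext-nilpotent if and only if it is
stably zero. Therefore conditions \textup{(a)}, \textup{(b)} and
\textup{(c)} of Theorem~\ref{th:main} are equivalent.
\end{prop}
\begin{proof}
Let $\p$ be Ext-nilpotent, and let $u\colon A\to Z$ be a map with
$Z\in\bfS(\A)$. Repeated use of Lemma~\ref{le:factor}(1) produces a
sequence
\begin{equation}\label{eq:yoneda}
A\lto\Si A_1\lto\Si^2A_2\lto\cdots\qquad(A_n\in\fp\A)
\end{equation}
such that $u$ factors through each composite $A\to\Si^nA_n$. One of these
composites is annihilated by $\p$, so $u\p=0$.

Conversely, let $\p$ be stably zero. Any sequence (\ref{eq:yoneda}) is a
null sequence, so $\p$ annihilates the map from $A$ to its homotopy
colimit. By (\ref{eq:hocolim}), it annihilates $A\to\Si^nA_n$ for some
$n$. The last assertion now follows from Proposition~\ref{pr:general}.
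\end{proof}

Left completeness is exactly what makes the nilpotence uniform. No
countability is needed for this.

\begin{cor}
A locally coherent Grothendieck category satisfies \textup{(F)} if and
only if it admits the recollement and its derived category is left
complete.
\end{cor}
\begin{proof}
By Theorem~\ref{th:F} and Proposition~\ref{pr:nil}, it remains to show
that a stably zero map $\p\colon B\to A$ in $\fp\A$ has finite projective
dimension when $\bfD(\A)$ is left complete. Otherwise, there are classes
$u_n\in\Ext^n_\A(A,M_n)$ with $u_n\p\neq0$ for all $n\geqslant1$. The cone
of $\coprod_n\Si^niM_n\to\prod_n\Si^niM_n$ in $\K$ is acyclic by
Lemma~\ref{le:left}. So $(u_n\p)_n$ factors through the coproduct, which
contradicts the compactness of $B$.
\end{proof}

\section{Compact objects in the stable derived category}\label{se:compact}

We keep the notation of Section~\ref{se:nil}. Suppose that $\A$ admits
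the recollement. For $Y$ in $\D$ we have $SY=I_\lambda Y$, and we denote
by $\eta_Y\colon Y\to SY$ the unit in $\K$. The inclusion $I$ preserves
coproducts since $Q$ does. By adjunction, the objects $SY$ are therefore
compact generators of $\bfS(\A)$. They are computed as follows.

\begin{prop}\label{pr:universal}
Suppose that $\A$ admits the recollement, and let $Y\in\D$. There is a
null sequence $Y_\bullet$ with $Y_0=Y$ such that $Y\to\hocolim_nY_n$ is
isomorphic to $\eta_Y$. For every $Z$ in $\bfS(\A)$, the maps
\begin{equation}\label{eq:univ}
\Hom_\K(SY,Z)\lto\lim_n\Hom_\K(Y_n,Z)\lto\Hom_\K(Y,Z)
\end{equation}
are bijective. In particular, $Y_\bullet$ is universal.
\end{prop}
\begin{proof}
Repeated use of Lemma~\ref{le:factor}(2) gives a null sequence
$$Y=W_0\xto{\ t_0\ }W_1\xto{\ t_1\ }W_2\lto\cdots$$
and a compatible family of maps $W_n\to SY$ beginning with $\eta_Y$. Let
$W$ be the homotopy colimit, with structure maps $w_n\colon W_n\to W$. We
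obtain $\pi\colon W\to SY$ with $\pi w_0=\eta_Y$. Since $W$ is acyclic,
there is also $\iota\colon SY\to W$ with $\iota\eta_Y=w_0$. Then
$\pi\iota=\id$, and $e=\iota\pi$ is idempotent.

After passing to a subsequence that still starts at $W_0$, we find maps
$e_n\colon W_n\to W_{n+1}$ satisfying
$$w_{n+1}e_n=ew_n\quad(n\geqslant0)\qquad\text{and}\qquad
e_ne_{n-1}=t_ne_{n-1}\quad(n\geqslant1).$$
They are chosen inductively, using (\ref{eq:hocolim}). Indeed, $ew_n$
factors through a later term of the sequence, and this gives the first
identity. Both sides of the second identity become $ew_{n-1}$ in $W$, so
they agree if that term is chosen late enough.

Let $Y_\bullet$ be the null sequence with terms $W_n$ and maps $e_n$. The
maps $\pi w_n\colon Y_n\to SY$ are compatible. We claim that
$$\colim_n\Hom_\K(X,Y_n)\lto\Hom_\K(X,SY)$$
is bijective for $X\in\D$. It is surjective, because for
$x\colon X\to SY$ the map $\iota x$ factors through some $w_n$. Now let
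$x\colon X\to W_n$ satisfy $\pi w_nx=0$. Then $w_{n+1}e_nx=0$, so for
large $m$ we have
$$e_m\cdots e_{n+1}e_nx=t_m\cdots t_{n+1}e_nx=0.$$
This proves the claim, and $\hocolim_nY_n\cong SY$ since $\D$ generates
$\K$.

The first map in (\ref{eq:univ}) is surjective and the composite is
bijective, so both maps are bijective. Taking for $Z$ the homotopy colimit
of a null sequence shows that $Y_\bullet$ is universal.
\end{proof}

\begin{lem}\label{le:dense}
Suppose that $\A$ admits the recollement. Then every compact object of
$\bfS(\A)$ is a direct factor of $SY$ for some $Y\in\D$.
\end{lem}
\begin{proof}
The compact objects form the thick subcategory generated by the objects
$SY$ \cite[Lemma~2.2]{N1}. So we have to show that the direct factors of
these objects are closed under cones. Adding complementary factors reduces
this to the case of a map $\alpha\colon SX\to SY$ with $X,Y\in\D$.

Take $Y_\bullet$ from Proposition~\ref{pr:universal}, with its maps
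$s_n\colon Y\to Y_n$ and $y_n\colon Y_n\to SY$. Applying $I_\lambda$, we
see that the induced maps $\bar y_n\colon SY_n\to SY$ exhibit $SY$ as
$\hocolim_nSY_n$, and that $\bar y_n\circ Ss_n=\id$. Write
$\alpha\eta_X=y_ng$ with $g\colon X\to Y_n$. Then
$\bar y_n\circ Sg=\alpha=\bar y_n\circ Ss_n\circ\alpha$. Since $SX$ is
compact, we have $Sg=Ss_n\circ\alpha$ after increasing $n$. The map $Ss_n$
is a split monomorphism. Hence the cone of $\alpha$ is a direct factor of
the cone of $Sg$, which is the image under $S$ of the cone of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) In view of Propositions~\ref{pr:nil} and \ref{pr:universal}, it
remains to show that (d) implies (c). Let $Y_\bullet$ be a universal null
sequence starting at $A\in\fp\A$. Choose $m$ with $H^0Y_m=0$. By
Lemma~\ref{le:cover}, some epimorphism $\p\colon B\to A$ in $\fp\A$
annihilates $A\to Y_m$. Given a sequence (\ref{eq:yoneda}), universality
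implies that $A\to\Si^nA_n$ factors through $A\to Y_m$ for large $n$.
Thus $\p$ is Ext-nilpotent.

(2) Compact generation has been noted above. Identify a null sequence
$Y_\bullet$ with the functor $\colim_n\Hom_\D(-,Y_n)$, so that maps of
ind-objects become natural transformations. Universal null sequences with
the same initial term are isomorphic. By Proposition~\ref{pr:universal},
the functor $Z\mapsto\Hom_\K(-,Z)|_\D$ takes $SY$ to the universal null
sequence starting at $Y$. This gives the formula for $\Hom(SX,SY)$. The
functor is fully faithful on the objects $SY$, since the first map in
(\ref{eq:univ}) is bijective. Now use Lemma~\ref{le:dense}.

(3) Let $C$ be compact in $\bfD(\A)$. Then $Q_\lambda C$ is compact
because $Q$ preserves coproducts, so $Q_\lambda C\cong Q_\rho X$ for some
$X$ in $\bfD^b(\fp\A)$. Applying $Q$ gives $C\cong X$, and therefore
$SC\cong I_\lambda Q_\lambda C=0$. So we obtain the asserted functor. If
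$\bfD(\A)$ is compactly generated, then it is an equivalence up to direct
factors by the localization theorem \cite[Theorem~2.1]{N1}; this is the
case treated in \cite{K1,HP}.

Conversely, suppose that the functor is faithful. Let $X$ be a complex
with $H^0X\neq0$. Choose a map $u\colon A\to X$ with $A\in\fp\A$ and
$H^0u\neq0$, and a stably zero epimorphism $\p\colon B\to A$ in $\fp\A$.
We have $S\p=0$. So $\p$ vanishes in the Verdier quotient and factors
therefore through an object of $\bfD^c(\A)$. Since $u\p\neq0$ in
$\bfD(\A)$, this object has a non-zero map to $X$. Thus the essentially
small category $\bfD^c(\A)$ generates $\bfD(\A)$.
\end{proof}

\section{A derived category without compact objects}\label{se:ring}

Let $k$ be a field and
$$\La=k\langle a,b\rangle/(a^2,ab).$$
These are the relations of Dieudonn\'e's example of a ring that is
noetherian on one side only \cite[Chapter~I]{CE}. The monomials $b^n$ and
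$b^na$, $n\geqslant0$, form a basis. Put $\m=(a,b)$ and $F=\La/\La a$. For
$n\geqslant1$ we have an isomorphism of left modules
\begin{equation}\label{eq:m}
\m^n=\La b^n\oplus\La b^{n-1}a\cong F\oplus F.
\end{equation}
Let $\A=\A_1$ be the category of left $\La$-modules in which each element
is killed by a power of $\m$. It is closed under extensions because the
left ideals $\m^n$ are finitely generated. It is a locally finite
Grothendieck category, generated by the modules $L_n=\La/\m^n$, and
$k=L_1$ is its only simple object.

\begin{prop}\label{pr:ex1}
The projection $L_{n+1}\to L_n$ induces the zero map on $\Ext^2_\A(-,M)$
for all $M\in\A$ and $n\geqslant1$. Therefore $\A$ admits the recollement,
and $\bfD(\A)$ is left complete.
\end{prop}
\begin{proof}
Under (\ref{eq:m}), the inclusion $\m^{n+1}\to\m^n$ is a sum of two copies
of the map $F\to F$, $1\mapsto b$. This map lifts to $\La$ since $ab=0$.
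Hence the inclusion factors through a free module.

Choose an exact sequence $0\to M\to J\to M'\to0$ with $J$ injective in
$\A$. Then
$$\Ext^2_\A(L_n,M)\cong\Ext^1_\A(L_n,M')=\Ext^1_\La(L_n,M').$$
A class in this group is represented by a map $\m^n\to M'$. Its
restriction to $\m^{n+1}$ factors through a free module and lifts
therefore to $J$. The lift extends to $\La$, because
$\Ext^1_\La(L_{n+1},J)=\Ext^1_\A(L_{n+1},J)=0$. So the class is
annihilated by $L_{n+1}\to L_n$. Thus (F) holds, and Theorem~\ref{th:F}
applies.
\end{proof}

Let $E$ be the space of linear forms on $\La$ that vanish on a power of
$\m$, with the action $(\lambda\e)(\mu)=\e(\mu\lambda)$. It belongs to $\A$
and represents the functor $M\mapsto M^*=\Hom_k(M,k)$, so it is injective
in $\A$. Define $\beta\colon E\to E$ and $\alpha\colon E\to k$ by
$(\beta\e)(\mu)=\e(b\mu)$ and $\alpha(\e)=\e(a)$. Both maps are
$\La$-linear; for $\alpha$ this uses $a\m=0$. We have
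$\La=k\oplus b\La\oplus ka$, and left multiplication by $b$ is injective on
$\La$. So there is an exact sequence
\begin{equation}\label{eq:E}
0\lto k\lto E\xto{(\beta,\alpha)}E\oplus k\lto0.
\end{equation}
It shows that $\Ext^n_\A(k,k)$ has dimension two for all $n\geqslant1$.

\begin{prop}\label{pr:ex2}
Let $X$ be an object of $\bfD(\A)$ with $\Hom_{\bfD(\A)}(X,\Si^nk)=0$ for
all large $n$. Then $X=0$. Consequently, the following holds.
\begin{enumerate}
\item Every compact object of $\bfD(\A)$ is zero, and so is every object
of $\A$ having finite projective dimension.
\item There is $Z\in\bfS(\A)$ such that $\Hom_\A(U,Z)$ is not acyclic for
any $U\neq0$ in $\A$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\Hom(X,\Si^{n+1}k)=0$. Since
$\Hom(X,\Si^nE)\cong(H^{-n}X)^*$, the sequence (\ref{eq:E}) yields a
surjection
$$(H^{-n}X)^*\lto(H^{-n}X)^*\oplus\Hom(X,\Si^nk).$$
Its first component is the transpose of the action of $b$. So $b$ acts
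injectively on $H^{-n}X$. It also acts locally nilpotently, and therefore
$H^{-n}X=0$. The surjection now shows that $\Hom(X,\Si^nk)=0$. By
descending induction on $n$, we conclude that $X=0$.

(1) By Lemma~\ref{le:left}, the coproduct of the objects $\Si^nk$,
$n\geqslant1$, is also their product. For compact $X$, this forces
$\Hom(X,\Si^nk)=0$ for almost all $n\geqslant1$. An object of finite
projective dimension has the same property by definition.

(2) Adding $E$ to the first two terms of (\ref{eq:E}) gives an exact
sequence $0\to E\oplus k\to E\oplus E\to E\oplus k\to0$. Let $Z$ be
obtained by splicing copies of it. By (\ref{eq:ext}), we have
$H^0\Hom_\A(U,Z)\cong\Ext^n_\A(U,k)$ for all $n\geqslant1$.
\end{proof}

Thus the Verdier quotient in Theorem~\ref{th:main}(3) is $\bfD^b(\fp\A)$
itself. The stable derived category is quite different.

\begin{prop}\label{pr:ex3}
The category $\bfS(\A)$ is equivalent to $\Mod k$.
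\end{prop}
\begin{proof}
Use the basis $a,b$ to identify $\m/\m^2$ with $k^2$. The extension
$0\to\m/\m^2\to L_2\to k\to0$ has a class $(x,y)\colon k\to\Si k^2$, where
$y$ is the class of $F/b^2F$. By (\ref{eq:m}), the extension
$0\to\m^2/\m^3\to\m/\m^3\to\m/\m^2\to0$ has class $y\oplus y$.

Fix a compact object $T$ in $\bfS(\A)$ and put $h^n(M)=\Hom(T,\Si^nSM)$.
The functors $h^n$ kill the maps $L_3\to L_2$ and $L_2\to k$, which are
stably zero by Proposition~\ref{pr:ex1}. We claim that
$$0\lto h^n(k)\xto{(x,y)}h^{n+1}(k)^2\xto{y\oplus y}h^{n+2}(k)^2$$
is exact. The first map is injective since $h^n(L_2)\to h^n(k)$ is zero.
The composite vanishes because $(x,y)$ lifts to the class
$k\to\Si(\m/\m^3)$ of $L_3$. An element in the kernel of $y\oplus y$ comes
from $h^{n+1}(\m/\m^3)$. Its image in $h^{n+1}(L_2)$ comes therefore from
$h^{n+1}(L_3)$ and is zero. So the element lies in the image of $(x,y)$,
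and the claim is proved.

Let $N^n$ be the kernel of $y$ on $h^n(k)$. The claim says that $(x,y)$ is
an isomorphism $h^n(k)\to N^{n+1}\oplus N^{n+1}$. Hence $x$ maps $h^n(k)$
into $N^{n+1}$ and restricts to an isomorphism $N^n\to N^{n+1}$. Now put
$$W=\hocolim\,(k\xto{\ x\ }\Si k\xto{\ x\ }\Si^2k\lto\cdots)$$
in $\bfK(\Inj\A)$. This complex is acyclic and satisfies $\Si W\cong W$.
We have $W\cong I_\lambda W\cong\hocolim_n\Si^nSk$, so the natural map
$N^1\to\Hom(T,W)$ is bijective. It follows that the composite
$$Sk\xto{(x,y)}(\Si Sk)^2\lto W^2$$
becomes invertible under $\Hom(T,-)$. As $T$ was arbitrary,
$Sk\cong W^2$. The object $k$ generates $\bfD^b(\fp\A)$, and therefore $W$
is a compact generator of $\bfS(\A)$. It is non-zero by
Proposition~\ref{pr:ex2}(2). On the other hand,
$$\End(W)^2\cong\Hom(Sk,W)\cong\colim_n\Ext^n_\A(k,k)$$
has dimension at most two. Thus $\End(W)=k$. For any $Z$ in $\bfS(\A)$, a
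basis of $\Hom(W,Z)$ now defines an isomorphism from a coproduct of copies
of $W$ to $Z$. Hence $\Hom(W,-)$ is the desired equivalence.
\end{proof}

This completes the proof of Theorem~\ref{th:examples}(1).

\section{Complexes over a ranked poset}\label{se:poset}

The remaining two examples are categories of linear complexes, as they
appear in Koszul duality \cite{BGS}. We describe them directly.

Fix a field $k$. Let $P$ be a poset with a strictly increasing \emph{rank
function} $P\to\mathbb N$, $x\mapsto|x|$. Given finite dimensional
$P$-graded vector spaces $V$ and $W$, we call a linear map
$f\colon V\to W$ \emph{admissible of degree $n$} if
$$f(V_x)\subseteq\bigoplus_{y\geqslant x,\ |y|=|x|+n}W_y
\quad\text{for all}\quad x\in P.$$
Let $\B(P)$ be the category of such spaces $V$, equipped with an
admissible endomorphism $d$ of degree one satisfying $d^2=0$. The maps in
$\B(P)$ are the graded maps commuting with $d$. This is an abelian length
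category, whose simple objects are the one-dimensional spaces $k_x$,
$x\in P$. Its ind-completion $\A(P)$ is a locally finite Grothendieck
category with $\fp\A(P)=\B(P)$.

For $V,W$ in $\B(P)$, the admissible maps $V\to W$ form a complex with
differential $\partial f=df-(-1)^nfd$ in degree $n$. This complex is exact
as a functor of $V$. Its cohomology groups $T^n(V,W)$ form therefore a
$\delta$-functor in $V$, and $T^0(V,W)=\Hom(V,W)$. Recall that a
contravariant $\delta$-functor is universal if each class of positive
degree is annihilated by some epimorphism \cite{Bs}. This applies to
$\Ext^*(-,W)$ and gives a morphism of $\delta$-functors
$$\theta\colon\Ext^*(-,W)\lto T^*(-,W).$$
A cocycle $\xi\colon V\to W$ of degree one defines an extension
$$0\lto W\lto V_\xi\xto{\ \pi_\xi\ }V\lto0,\qquad
V_\xi=W\oplus V,\quad d(w,v)=(dw+\xi v,dv).$$
The cocycle $\xi\pi_\xi$ is a coboundary; it equals $-\partial p$ for the
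projection $p\colon V_\xi\to W$.

\begin{lem}\label{le:chain}
Let $z_0<\cdots<z_n$ be a chain in $P$ with $|z_i|=i$. Let
$\xi_i\in\Ext^1(k_{z_{i-1}},k_{z_i})$ be the extension defined by the
identity of $k$. Suppose that $\p\colon V\to k_{z_0}$ is a non-zero map in
$\B(P)$, and that $V_x=0$ for all $x\leqslant z_n$ different from $z_0$.
Then $\xi_n\cdots\xi_1\p\neq0$.
\end{lem}
\begin{proof}
Up to sign, this class arises from the identity of $k_{z_n}$ by applying
the connecting maps for $\xi_n,\ldots,\xi_1$ and then pulling back along
$\p$. In $T^*(-,k_{z_n})$, the connecting map for $\xi_i$ is given, up to
sign, by composition with the identity $k_{z_{i-1}}\to k_{z_i}$. So the
image of the class under $\theta$ is represented by $\pm\p$, viewed as an
admissible map $V\to k_{z_n}$ of degree $n$. By the assumption on $V$,
there is no non-zero admissible map $V\to k_{z_n}$ of degree $n-1$. Hence
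$\p$ is not a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(2)]
Let $P$ be the union of chains
$$0<z_{n,1}<\cdots<z_{n,n}\qquad(n\geqslant1)$$
with $|0|=0$ and $|z_{n,i}|=i$, and without further relations. Put
$\A_2=\A(P)$.

For $x\neq0$, the exact functor $V\mapsto V_x$ is represented by an object
of $\B(P)$. This object is $k_x$ if $x$ is maximal, and otherwise an
extension of $k_x$ by $k_y$, where $y$ is the successor of $x$. Together
with the objects spanned by $v\in V_0$ and $v_n\in V_{z_{n,1}}$,
$n\leqslant m$, where $dv=v_1+\cdots+v_m$, these projectives form a
countable generating set. So $\A_2$ is of countable type. We see also that
$k_x$ has finite projective dimension for $x\neq0$.

It follows that each $W$ in $\B(P)$ has a subobject
$W'=\bigoplus_{x\neq0}W_x$ of finite projective dimension. The quotient
$W/W'$ is injective, since $\Hom(V,k_0)=V_0^*$. Hence every class
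$\xi_1\in\Ext^1(V,W)$ comes from $\Ext^1(V,W')$, and all sufficiently long
products $\xi_n\cdots\xi_1$ vanish. Thus all identity maps in $\B(P)$ are
Ext-nilpotent. Proposition~\ref{pr:nil} gives $\bfS(\A_2)=0$. So $Q$ is an
equivalence, and $\bfD(\A_2)$ is compactly generated.

Now let $u_n\in\Ext^n(k_0,k_{z_{n,n}})$ be the Yoneda product along the
$n$th chain. If $\p\colon V\to k_0$ is an epimorphism in $\B(P)$, then the
support of $V$ meets almost every chain only in $0$. So $u_n\p\neq0$ for
almost all $n$, by Lemma~\ref{le:chain}. Lemma~\ref{le:left} shows that
$\bfD(\A_2)$ is not left complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(3)]
We construct countable ranked posets $P_\alpha$, $\alpha<\omega_1$, each a
full subposet of the later ones. Put $P_0=\{0\}$ with $|0|=0$, and take
unions at limit ordinals. The poset $P_{\alpha+1}$ is obtained from
$P_\alpha$ by adjoining an element $x'$ of rank $|x|+1$ for each
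$x\in P_\alpha$, and an element $z_{\alpha,n}$ of rank $n$ for each
$n\geqslant1$. For $x,y\in P_\alpha$ we declare
\begin{align*}
x\leqslant y'&\iff x\leqslant y,\\
x'\leqslant y'&\iff x\leqslant y,\\
x'\leqslant y&\iff x\leqslant y\ \text{ and }\ |y|\geqslant|x|+2.
\end{align*}
The only relations in $P_{\alpha+1}$ that involve the elements
$z_{\alpha,n}$ are those of the chain $0<z_{\alpha,1}<z_{\alpha,2}<\cdots$.
The resulting relation is transitive, because the condition
$|y|\geqslant|x|+2$ persists when $x$ is decreased or $y$ is increased. The
rank function is again strictly increasing. Let $P$ be the union of the
$P_\alpha$, and put $\A_3=\A(P)$.

An epimorphism $\p\colon V\to k_0$ in $\B(P)$ is never Ext-nilpotent.
Indeed, $V$ is supported in some $P_\alpha$, and then
Lemma~\ref{le:chain} applies to every initial segment of
$0<z_{\alpha,1}<z_{\alpha,2}<\cdots$. By Theorem~\ref{th:main}, the
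category $\A_3$ does not admit the recollement.

To prove left completeness, let $V$ be supported in $P_\alpha$. Define
$V'$ in $\B(P)$ by placing $V_x$ in degree $x'$ and taking the differential
$-d$. The identity is a cocycle $\iota\colon V\to V'$ of degree one. Now
let $u\colon V\to W$ be a cocycle of degree $n\geqslant2$, where $W$ is
also supported in $P_\alpha$. By the third relation above, the same linear
map is an admissible cocycle $u'\colon V'\to W$ of degree $n-1$, and
$u=u'\iota$. Hence $u\pi_\iota=u'(\iota\pi_\iota)$ is a coboundary. We have
shown the following.
\begin{itemize}
\item[$(*)$] The epimorphism $\pi_\iota\colon V_\iota\to V$ annihilates
$T^n(V,W)$ for all $n\geqslant2$ and all $W$ supported in $P_\alpha$.
\end{itemize}
A cocycle $\xi$ of degree one is annihilated by $\pi_\xi$. So $T^*(-,W)$ is
a universal $\delta$-functor for each $W$, and $\theta$ is an isomorphism.

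Finally, let $V\in\B(P)$ and $u_n\in\Ext^n_{\A_3}(V,M_n)$ for
$n\geqslant1$. The functors $\Ext^n(V,-)$ preserve filtered colimits
because $\A_3$ is locally noetherian. So we may assume that each $M_n$ has
finite length. The supports of $V$ and of all $M_n$ form a countable set,
which is contained in some $P_\alpha$. By $(*)$, one epimorphism
annihilates all $u_n$ with $n\geqslant2$, and composing it with a further
epimorphism takes care of $u_1$. Thus $\bfD(\A_3)$ is left complete, by
Lemma~\ref{le:left}.
\end{proof}

\begin{rem}
Some authors include in left completeness the requirement that every
Postnikov tower comes from a complex; see \cite{Ha} for a comparison. The
category $\A_3$ is a counterexample for this notion as well. In fact, $(*)$
shows that any countable family of classes of degree at least two on $V$
is annihilated by one epimorphism. By Lemma~\ref{le:cover}, the derived
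functors of countable products vanish in degrees at least two, and then
\cite[Proposition~8.14]{An} applies.
\end{rem}

\end{document}
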